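\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\free}{\mathbf{F}}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\vv}[1]{\mathsf{#1}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sG}{\mathscr{G}}

\begin{document}
\title{Generalization of terms via their values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the main results of Flaminio and Ugolini on the generalization of terms up to equational theories, one of which has to be corrected first. Their isomorphism between the symbolic and the algebraic generality posets is false as stated: for commutative semigroups even the two types differ. After a change in the definition of an algebraic problem, we prove the isomorphism and the equality of types for every variety. We also show that the original translation is correct exactly for their 1ESP varieties. We then prove, with unchanged statements, their description of the generality poset by congruences, the unitary type of Kleene algebras, and the nullary type of MV-algebras. The proofs work with the values that a term takes in an algebra, and use no duality theory.
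\end{abstract}

\maketitle

\section{Introduction}

To \emph{generalize} finitely many terms is to find one term of which they are all substitution instances. The question goes back to Plotkin \cite{Plotkin} and Reynolds \cite{Reynolds}, who showed that in the absence of equations there is always a least general such term. Up to an equational theory there may be several minimal generalizers, or none, and the \emph{generalization type} records which case occurs; see the survey \cite{CK}.

Following Ghilardi's treatment of unification \cite{G97}, Flaminio and Ugolini \cite{FU} translate these \emph{e-generalization problems} into homomorphisms with values in products of 1-generated exact algebras. Their main theorem says that the translation preserves the poset of solutions, and hence the type \cite[Theorem 3.7, Corollary 3.8]{FU}.\footnote{Numbers refer to the arXiv version of \cite{FU} that includes the section on \L ukasiewicz logic.} For a class of varieties that they call 1ESP, they then describe this poset by congruences \cite[Theorem 4.19]{FU}. Their two most demanding applications are the unitary type of Kleene algebras, obtained from a duality with involutive posets, and the nullary type of MV-algebras, obtained from the Marra--Spada duality \cite{MS13}.

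The aim of this note is to simplify these proofs. For the main theorem this is only possible after a correction, since \emph{Theorem 3.7 and Corollary 3.8 of \cite{FU} are false as stated} (Proposition \ref{prop:counter}). We prove two statements in their place. If products of finitely generated projective algebras replace products of 1-generated exact ones, then posets and types are preserved in every variety (Theorem \ref{thm:main}). If the original definitions are kept, then the translation is an isomorphism precisely in the 1ESP varieties (Theorem \ref{thm:scope}). Both follow from one short lemma, which identifies the algebraic solutions with the terms that take a prescribed value in a prescribed algebra. The results on congruences, Kleene algebras and MV-algebras are proved at full strength (Theorems \ref{thm:cong}, \ref{thm:kleene} and \ref{thm:mv}). No proof relies on a result of \cite{FU}, and we know of no earlier correction or other proofs of these results.

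Several ideas are borrowed. Replacing a projective algebra by a free algebra that retracts onto it is the device of \cite{G97}, also used in \cite{FU}. Anti\'c \cite{Antic} regards a term as a generalization of each of its values in an algebra, although he orders terms by their ranges rather than by substitution. For MV-algebras, the problem $\{0,1\}$ and the map $x\mapsto\min\{1,qx\}$ come from \cite[Lemma 5.18]{FU}. Our contribution there is to apply this map to all variables at once, which removes both the duality and the reduction to one variable.

Section \ref{sec:prel} fixes the notation. Section \ref{sec:alg} contains the counterexample and the corrected theorem, Section \ref{sec:esp} treats 1ESP varieties, and Section \ref{sec:app} is devoted to the applications.

\section{Preliminaries}\label{sec:prel}

\subsection{Projective algebras, exact algebras, and values of terms}
All algebras belong to a fixed variety $\vv V$. We write $\free(X)$ for its free algebra over $X$, where $X$ is finite and nonempty unless otherwise stated, and we regard terms as elements of such algebras. The \emph{projective} algebras are the retracts of free algebras, and the finitely generated ones are the retracts of the algebras $\free(X)$. A finitely generated algebra is \emph{exact} if it embeds into some $\free(X)$. The subalgebra generated by $t\in\free(X)$ is denoted by $\alg E(t)$. An embedding \emph{splits} if some homomorphism is a left inverse of it.

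A term $s(y_1,\dots,y_n)$ \emph{takes the value $a$ in $\alg A$} if $a=s^{\alg A}(a_1,\dots,a_n)$ for some $a_1,\dots,a_n\in A$. Equivalently, some homomorphism $\free(y_1,\dots,y_n)\to\alg A$ sends $s$ to $a$. Two facts are immediate:
\begin{enumerate}
\item[(V1)] if $s$ takes the value $a$ in $\alg A$ and $f:\alg A\to\alg B$ is a homomorphism, then $s$ takes the value $f(a)$ in $\alg B$;
\item[(V2)] $s$ takes the value $(a_1,\dots,a_m)$ in $\prod_{k=1}^m\alg A_k$ if and only if it takes the value $a_k$ in $\alg A_k$ for each $k$.
\end{enumerate}

\subsection{Symbolic problems and their type}
We write $u\preceq s$ if $u$ is a substitution instance of $s$. For $u\in\free(X)$ this means that $s$ takes the value $u$ in $\free(X)$, because any variable outside $X$ introduced by the substitution can be replaced by one in $X$. By (V1), every value of $u$ in an algebra is then a value of $s$.

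A \emph{symbolic problem} is a finite nonempty multiset $\bt=\{t_1,\dots,t_m\}$ of elements of some $\free(X)$. A \emph{solution} is a term $s$ with $t_k\preceq s$ for all $k$. Identifying equally general solutions, we obtain the \emph{generality poset} $\sS(\bt)$.

A poset of solutions is \emph{nullary} if one of its elements lies above no minimal element. Otherwise it is \emph{unitary}, \emph{finitary} or \emph{infinitary}, according as the number of minimal elements is one, finite and greater than one, or infinite. From best to worst, the types are unitary, finitary, infinitary, nullary. For $1\le\kappa\le\omega$, the \emph{$\kappa$-type} of $\vv V$ is the worst type of a problem with $m\le\kappa$. The \emph{type} of $\vv V$ is its $\omega$-type.

\section{A corrected algebraic presentation}\label{sec:alg}

For homomorphisms $g,g'$ with domain $\free(z)$, write $g\sqsubseteq g'$ if $g=l\circ g'$ for some homomorphism $l$. We use the notion of solution of \cite{FU}, but allow any codomain.

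\begin{definition}
A \emph{solution} of a homomorphism $h:\free(z)\to\alg A$ is a homomorphism $g:\free(z)\to\alg P$ such that $\alg P$ is finitely generated and projective and $h\sqsubseteq g$. The poset of solutions under $\sqsubseteq$, with equally general ones identified, is denoted by $\sA(h)$.

Suppose that $\alg A=\prod_{k=1}^m\alg A_k$ with $m\geq 1$, and that $h(z)=(a_1,\dots,a_m)$. We call $h$
\begin{enumerate}
\item an \emph{exact problem} if each $\alg A_k$ is exact and generated by $a_k$;
\item a \emph{projective problem} if each $\alg A_k$ is finitely generated and projective.
\end{enumerate}
Given embeddings $e_k:\alg A_k\to\free(X)$, we put $\Sym(h)=\{e_1(a_1),\dots,e_m(a_m)\}$.
\end{definition}

The exact problems are the algebraic problems of \cite[Definition 3.1]{FU}. A symbolic problem $\bt$ in $\free(X)$ gives an exact problem and a projective problem,
\[
\Alg(\bt):\free(z)\to\prod_{k=1}^m\alg E(t_k),\qquad \Alg^*(\bt):\free(z)\to\free(X)^m,
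\]
both defined by $z\mapsto(t_1,\dots,t_m)$. A term $s\in\free(Y)$ gives the homomorphism $\hat s:\free(z)\to\free(Y)$ defined by $z\mapsto s$.

Theorem 3.7 of \cite{FU} asserts that $\sS(\bt)\cong\sA(\Alg(\bt))$ for every $\bt$, and that $\sS(\Sym(h))\cong\sA(h)$ for every exact problem $h$ and every choice of embeddings. The proposed isomorphism is $s\mapsto\hat s$. The next result refutes both assertions, as well as the equality of types \cite[Corollary 3.8]{FU} and the claim that commutative semigroups have unitary symbolic type.

\begin{proposition}\label{prop:counter}
In the variety of commutative semigroups, $\sA(h)$ has one element for every exact problem $h$. Every poset $\sS(\bt)$ is finite, but $\sS(\{4x,6x\})$ has no least element. Thus the type of this variety is finitary.
\end{proposition}

\begin{proof}
Every element of a free commutative semigroup generates a free subsemigroup. Hence the first component of an exact problem $h$ is an isomorphism, and $\mathrm{id}_{\free(z)}\sqsubseteq h$. Every solution $g$ therefore satisfies $\mathrm{id}_{\free(z)}\sqsubseteq g\sqsubseteq\mathrm{id}_{\free(z)}$.

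Let $|s|$ be the sum of the coefficients of a term $s$. If $u\preceq s$ then $|u|\ge|s|$, with equality only if the variables of $s$ are replaced by variables. In particular, each problem has finitely many solutions up to renaming. Both $2x+2y$ and $3x+y$ solve $\{4x,6x\}$: substitute $x$ or $2x$ for $y$ in the first, and $x$ or $3x$ for $y$ in the second. A solution $s$ below both has $|s|=4$, so it arises from each of them by replacing variables with variables. This forces $s=4w$ for a variable $w$, and $6x$ is not an instance of $4w$.
\end{proof}

\begin{remark}
The error is in \cite[Lemma 3.4]{FU}, where a substitution sending $s$ to $t_k$ is treated as a map into $\alg E(t_k)$, although the images of the variables need not lie there. No isomorphism-invariant change in the notion of solution can repair this. For commutative semigroups, $\Alg(\{x\})$ and $\Alg(\{2x\})$ differ only by an isomorphism of their codomains, whereas $\sS(\{x\})$ has one element and $\sS(\{2x\})$ has three. So it is the translation of problems that has to change.
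\end{remark}

The following lemma computes $\sA(h)$ for every $h$.

\begin{lemma}\label{lem:values}
Let $h:\free(z)\to\alg A$ be a homomorphism. Then $\hat s$ is a solution of $h$ if and only if $s$ takes the value $h(z)$ in $\alg A$. The map $s\mapsto\hat s$ induces an isomorphism from the poset of these terms under $\preceq$ onto $\sA(h)$.
\end{lemma}

\begin{proof}
The equation $h=l\circ\hat s$ says that $l(s)=h(z)$. Thus $h\sqsubseteq\hat s$ if and only if $s$ takes the value $h(z)$. With $\hat u$ in place of $h$, this reads: $\hat u\sqsubseteq\hat s$ if and only if $u\preceq s$. So we have an order embedding. For surjectivity, let $g:\free(z)\to\alg P$ be a solution, choose $i:\alg P\to\free(Y)$ with a left inverse $j$, and put $s=i(g(z))$. Then $\hat s=i\circ g$ and $g=j\circ\hat s$, so $\hat s$ and $g$ are equally general.
\end{proof}

We can now state the corrected form of the main theorem of \cite{FU}.

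\begin{theorem}\label{thm:main}
In every variety the following hold, the isomorphisms being induced by $s\mapsto\hat s$.
\begin{enumerate}
\item $\sS(\bt)\cong\sA(\Alg^*(\bt))$ for every symbolic problem $\bt$.
\item $\sS(\Sym(h))\cong\sA(h)$ for every $h:\free(z)\to\prod_{k=1}^m\alg A_k$ and every choice of split embeddings $e_k:\alg A_k\to\free(X)$.
\end{enumerate}
Consequently, symbolic and projective problems give the same $\kappa$-type for all $1\le\kappa\le\omega$.
\end{theorem}

\begin{proof}
Let $h(z)=(a_1,\dots,a_m)$. By (V1), applied to $e_k$ and to its left inverse, $e_k(a_k)\preceq s$ if and only if $s$ takes the value $a_k$ in $\alg A_k$. By (V2), the solutions of $\Sym(h)$ are thus the terms that take the value $h(z)$, and Lemma \ref{lem:values} gives (2). Statement (1) is the case in which each $e_k$ is the identity. The claim on types follows because the factors of a projective problem have split embeddings into $\free(X)$ for large enough $X$.
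\end{proof}

\section{Exact problems and congruences in 1ESP varieties}\label{sec:esp}

As in \cite{FU}, a variety is \emph{1ESP} if each 1-generated exact algebra is projective and each embedding of such an algebra into a projective algebra splits.

\subsection{The scope of the original translation}
The 1ESP property turns out to be the hypothesis missing from \cite[Theorem 3.7]{FU}. It can also be expressed by identities.

\begin{theorem}\label{thm:scope}
The following are equivalent.
\begin{enumerate}
\item $\vv V$ is 1ESP.
\item For every exact problem $h$ and every choice of embeddings, $s\mapsto\hat s$ induces an isomorphism $\sS(\Sym(h))\cong\sA(h)$.
\item For every symbolic problem $\bt$, $s\mapsto\hat s$ induces an isomorphism $\sS(\bt)\cong\sA(\Alg(\bt))$.
\item For every term $t(x_1,\dots,x_n)$ there are unary terms $u_1,\dots,u_n$ such that
\[
\vv V\models t(u_1(t),\dots,u_n(t))\approx t.
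\]
\end{enumerate}
In this case symbolic and exact problems give the same $\kappa$-type for all $1\le\kappa\le\omega$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:main}(2) shows that (1) implies (2), and (3) is the case of (2) in which the embeddings are inclusions. Condition (4) says that $t$ takes the value $t$ in $\alg E(t)$. It follows from (3) and Lemma \ref{lem:values}, since $t$ is a solution of $\{t\}$.

Assume (4). Let $\alg E$ be generated by $a$, and let $e:\alg E\to\alg P$ be an embedding with $\alg P$ projective. Choose an embedding $i$ of $\alg P$ into a free algebra $\free$, possibly of infinite rank, and put $t=i(e(a))$. Then $i\circ e$ maps $\alg E$ isomorphically onto $\alg E(t)$, so by (4) there is a homomorphism $r:\free\to\alg E$ with $r(t)=a$. As $r\circ i\circ e$ fixes $a$, it is the identity, and $e$ splits. If $\alg E$ is exact we may take $\alg P$ free, so $\alg E$ is projective. This proves (1). The last claim follows from (2) and (3).
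\end{proof}

\subsection{Solutions via their kernels}
Let $\sG(h)$ be the set of kernels of the solutions of $h$, ordered by inclusion. A congruence $\theta$ of $\free(z)$ is \emph{projective} if $\free(z)/\theta$ is projective. For exact problems, the next statement is \cite[Theorem 4.19]{FU} together with the description of $\sG(h)$ given there.

\begin{theorem}\label{thm:cong}
Let $\vv V$ be 1ESP and let $h:\free(z)\to\alg A$ be any homomorphism. Then $\ker$ is a dual isomorphism from $\sA(h)$ onto $\sG(h)$, and $\sG(h)$ consists of the projective congruences contained in $\ker(h)$.
\end{theorem}

\begin{proof}
Let $g:\free(z)\to\alg P$ with $\alg P$ finitely generated and projective. The image $\alg E$ of $g$ is 1-generated and exact. Hence $\ker(g)$ is projective and there is a retraction $r:\alg P\to\alg E$. For every homomorphism $g'$ with domain $\free(z)$ we claim that
\[
g'\sqsubseteq g\iff\ker(g)\subseteq\ker(g').
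\]
The forward implication is clear. Conversely, the inclusion of kernels makes $f(g(u))=g'(u)$ a well-defined homomorphism on $\alg E$, and $g'=f\circ r\circ g$.

Applied to two solutions, the claim gives the dual isomorphism. Applied to $g'=h$, it says that $g$ is a solution if and only if $\ker(g)\subseteq\ker(h)$. Finally, every projective congruence is the kernel of such a map $g$, namely its quotient map.
\end{proof}

\section{Applications to varieties and logics}\label{sec:app}

As in \cite{FU}, the type of each logic below is the symbolic type of the corresponding variety.

\subsection{Classical logic, G\"odel--Dummett logic, and other unitary cases}
If $\free(z)$ is trivial, then $s(z,\dots,z)=z$ for every term $s$, so all terms are equally general and the type is unitary. For the other examples we replace the criterion of \cite[Theorem 4.25]{FU}, whose proof concerns exact problems, with the following one.

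\begin{proposition}\label{prop:unitary}
If $\free(X)^2$ is finitely generated and projective for every finite nonempty $X$, then $\vv V$ has unitary type.
\end{proposition}

\begin{proof}
A product of two finitely generated projective algebras is a retract of some $\free(X)^2$, so it is again finitely generated and projective. Hence each projective problem is a solution of itself, and by definition the least one. Apply Theorem \ref{thm:main}.
\end{proof}

\begin{corollary}
Abelian groups, commutative monoids, and all varieties of G\"odel algebras, including Boolean algebras, have unitary type.
\end{corollary}

\begin{proof}
In the first two cases $\free(X)^2$ is free of rank $2|X|$. G\"odel algebras are subdirect products of totally ordered Heyting algebras \cite{Horn}, so each of their varieties is generated by chains. For $y\notin X$, define $i:\free(X)^2\to\free(X\cup\{y\})$ by
\[
i(a,b)=(\neg y\wedge a)\vee(\neg\neg y\wedge b).
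\]
Under an assignment in a chain, this term has the value of $a$ if $y$ is sent to $0$, and the value of $b$ otherwise. Hence $i$ is a homomorphism. The substitutions $y\mapsto0$ and $y\mapsto1$ are the two components of a left inverse.
\end{proof}

Selecting between two terms by a fresh variable is a standard device in filtering unification; compare \cite{GS}. For abelian groups and commutative monoids see also \cite{Baader}.

\subsection{Kleene logic}
The variety of Kleene algebras is generated by the bounded chain $\alg K_3=\{0,\frac12,1\}$ with $\neg x=1-x$ \cite{Kalman}. We use the regularity of Kleene's truth tables \cite{Kleene}, which is immediate by induction on terms: if a term has value $0$ or $1$ at a point of $K_3^n$, then it keeps that value when coordinates equal to $\frac12$ are changed arbitrarily.

\begin{theorem}[{\cite[Theorems 5.11 and 5.12]{FU}}]\label{thm:kleene}
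The variety of Kleene algebras is 1ESP and has unitary type.
\end{theorem}

\begin{proof}
Given a term $t(x_1,\dots,x_n)$, let $b,c\in\{0,1\}^n$ be points where its restriction to $\{0,1\}^n$ is, respectively, least and greatest. Choose $u_i\in\{z,\neg z,z\wedge\neg z,z\vee\neg z\}$ with $u_i(0)=b_i$ and $u_i(1)=c_i$, and put $r(z)=t(u_1(z),\dots,u_n(z))$.

The term $r$ fixes every value of $t$ in $\alg K_3$. Indeed, if $0$ is a value, then by regularity it is attained on $\{0,1\}^n$, so $r(0)=t(b)=0$. The same argument applies to $1$. If $\frac12$ is a value, then $r(\frac12)=t(\frac12,\dots,\frac12)=\frac12$, since otherwise regularity would make $t$ constantly $0$ or constantly $1$. Thus $r(t)\approx t$ holds, and the variety is 1ESP by Theorem \ref{thm:scope}.

Moreover $t\preceq r\preceq t$. The unary terms are $0$, $1$ and the four listed above, and $\neg z$ and $z$ are equally general. Hence every term is represented in one of the chains
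\[
0\preceq z\wedge\neg z\preceq z,\qquad 1\preceq z\vee\neg z\preceq z.
\]
There are no comparabilities between $\{0,z\wedge\neg z\}$ and $\{1,z\vee\neg z\}$, because in $\alg K_3$ the first two terms take the value $0$ but not $1$, and the last two take $1$ but not $0$. So the generalizers of any term form a finite chain, and the same is true of every $\sS(\bt)$.
\end{proof}

\subsection{\L ukasiewicz logic}
The interval $[0,1]$ is an MV-algebra under the continuous operations $x\oplus y=\min\{1,x+y\}$ and $\neg x=1-x$. For each integer $q\ge1$ it has the subalgebra $\alg L_q=\{0,\frac1q,\dots,1\}$. In every nontrivial MV-algebra the constants form a copy of $\alg L_1=\{0,1\}$. Nothing else about MV-algebras is needed.

\begin{theorem}[{\cite[Corollary 5.19]{FU}}]\label{thm:mv}
For MV-algebras, the problem $\{0,1\}$ has no minimal solution. Hence MV-algebras and \L ukasiewicz logic have nullary type.
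\end{theorem}

\begin{proof}
There are homomorphisms in both directions between $\alg L_1$ and $\free(X)$. By (V1), a term is therefore a solution if and only if it takes both values $0$ and $1$ in $\alg L_1$.

Let $s(y_1,\dots,y_n)$ be a solution. By continuity, the set of points of $[0,1]^n$ at which $0<s<1$ is nonempty and open, so it contains a rational point. Thus, for some $q$, the term $s$ takes a value other than $0$ and $1$ in $\alg L_q$. Put
\[
s'=s(qy_1,\dots,qy_n),\qquad\text{where } qy=y\oplus\dots\oplus y\quad(q\text{ summands}).
\]
The map $y\mapsto qy$ fixes $0$ and $1$, so $s'$ is a solution, and clearly $s'\preceq s$. The same map sends $\alg L_q$ into $\alg L_1$, so the only values of $s'$ in $\alg L_q$ are $0$ and $1$. Hence $s\not\preceq s'$.
\end{proof}

The inclusion of $\alg E(0)=\alg E(1)=\alg L_1$ into $\free(X)$ splits. By Theorem \ref{thm:main}(2), the exact problem $\Alg(\{0,1\})$ is nullary as well, so the result also holds for the algebraic type as defined in \cite{FU}.

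\section{Conclusions}

The symbolic generalizers of a term $t$ are the terms that take the value $t$ in the free algebra, while the translation of \cite{FU} detects those that take it in the subalgebra $\alg E(t)$. The two classes agree for all $t$ exactly in 1ESP varieties, and keeping the free algebra gives an algebraic presentation that is valid in general. Of the types announced in the abstract of \cite{FU}, only that of commutative semigroups changes, from unitary to finitary.

\end{document}
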